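\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}

\title{$F$-Residues and Bounded Functions\\ on Analytic $p$-Divisible Groups}
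\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A geometrically connected analytic $p$-divisible group over a $p$-adic field, without vector factors, is a twisted form of the open unit polydisc. We determine its ring of bounded functions. They all come from the largest quotient of the rational Tate module that is de Rham with Hodge--Tate weights in $\{0,1\}$. Over a finite extension they form the coordinate ring of a $p$-divisible formal group. This answers, for every such group, the question that Ardakov and Berger asked about the character variety of Schneider and Teitelbaum. The proof compares sums over torsion points, for a formal group law built from Sen's operator, with the trace in a $p$-adic Lie tower.
\end{abstract}

\section{Introduction and results}\label{s1}

Analytic $p$-divisible groups, introduced by Fargues \cite{Far}, are rigid analytic groups modelled on the generic fibres of $p$-divisible groups. Let $K$ be a $p$-adic field with completed algebraic closure $C$. There is such a group $\G(T,W)$ over $K$ for every stable lattice $T$ in a $p$-adic Galois representation $V$ and every $K$-subspace $W\subset V_C(-1)^{G_K}$. If it is geometrically connected, it becomes an open unit polydisc over $C$, by a theorem of Scholze and Weinstein \cite{SW}. In general no finite extension of $K$ suffices for this. The best known example is the character variety $\mathfrak X$ of a finite extension $L/\Q_p$, due to Schneider and Teitelbaum \cite{ST}.

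A polydisc has many bounded functions, but it is hard to tell which of them descend to a twisted form. Ardakov and Berger \cite[Question~1.1.1]{AB} asked whether the functions on $\mathfrak X$ bounded by $1$ are exactly the Iwasawa algebra $o_L\lb o_L\rb$. The problem makes sense for every $\G(T,W)$, although we have not seen it posed in that generality. We solve it for all these groups. Some steps are phrased in terms of the $F$-residue, the residue against the invariant differential of a formal group law $F$, which Upmeier \cite{Upm} used to construct Lie brackets from vertex $F$-algebras.

Our main theorem reads as follows. Section~\ref{s53} contains the proof.

\begin{Theorem*}
Let $\G=\G(T,W)$ be geometrically connected. Let $V'$ be the largest quotient of $V$ that is de Rham with Hodge--Tate weights in $\{0,1\}$, let $T'\subset V'$ be the image of $T$, and put $\G'=\G\bigl(T',V'_C(-1)^{G_K}\bigr)$. Then pullback along $\G\to\G'$ is an isometric isomorphism
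\[
 \cO^b(\G')\cong\cO^b(\G).
\]
Over a finite extension $K'$, the group $\G'$ is the generic fibre of a $p$-divisible formal group. Hence $\cO^+(\G_{K'})\cong o_{K'}\lb z_1,\dots,z_d\rb$, where $d$ is the multiplicity of the weight $1$ in $V'$.
\end{Theorem*}

For irreducible $V$ this is a dichotomy. If $V$ comes from a $p$-divisible formal group, then every bounded function on a one-parameter subgroup $\log^{-1}(W)$ extends uniquely to the whole formal group, whatever its dimension. If $V$ is not potentially of this kind, then every bounded function on $\G$ is constant. In particular, bounded functions see the difference between Hodge--Tate and de Rham representations.

The closest earlier work concerns $\mathfrak X$, for which $V\cong\Q_p(1)^{[L:\Q_p]}$. Its bounded functions were studied in \cite{BSX,AB,BS}. The question of Ardakov and Berger has recently been taken up by Berger, Sprang and Steingart \cite{BSS}, who treat quadratic extensions, and by Colovi\'c \cite{Col}. We recover the positive answer for all $L$ in Example~\ref{ex-measures}, but claim no priority for that case. What is new is the treatment of an arbitrary Galois representation $V$. Apart from groups with potentially good reduction, we know of no previous computation of $\cO^b(\G)$ when inertia acts on $V(-1)$ through an infinite group. Fourier theory for groups of this type is developed in \cite{KS,GHH}.

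Section~\ref{s2} collects background. In Section~\ref{s3} we extend the $F$-residue to the open unit disc and derive an interpolation criterion and a maximum principle. The latter is a variant of results of Fresnel and de Mathan \cite{FdM} and of Berger \cite{Ber24}. Section~\ref{s4} contains the central step. We attach a one-dimensional formal group law $F$ to any $p$-adic Lie tower containing the cyclotomic one, and show that traces in the tower obey the same estimate as $F$-residues. For Lubin--Tate towers this goes back to Taylor \cite{Tay}. Our proof builds on the work of Tate \cite{Tate}, Sen \cite{Sen72,Sen80} and Fontaine \cite{Fon}. Section~\ref{s5} deduces the main theorem and gives examples.

Throughout, the notation is as follows.
\begin{itemize}\itemsep=0pt
\item $K$ is a complete discretely valued extension of $\Q_p$ with perfect residue field, $G_K$ its absolute Galois group, and $\breve K\subset C$ the completion of its maximal unramified extension.
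\item $o_C\supset\fm$ are the valuation ring and maximal ideal of $C$, with $v(p)=1$ and $|x|=p^{-v(x)}$.
\item $\chi$ is the cyclotomic character, of Hodge--Tate weight $1$, and $t=(\zeta_n)_n$ is a fixed basis of $\Z_p(1)$, with $\zeta_n$ of order $p^n$.
\item $V=T[1/p]$ and $V_C=V\otimes_{\Q_p}C$ for a finite free $\Z_p$-module $T$.
\item $\cO^b$ is the ring of bounded analytic functions with the supremum norm $\|\cdot\|$, and $\cO^+$ is its unit ball.
\end{itemize}

\section{Background on analytic $p$-divisible groups}\label{s2}

Every finite-dimensional continuous semilinear $C$-representation of $G_K$ has a $C$-linear \emph{Sen operator} $\Theta$, equal to $1$ on $C(1)$. It commutes with $G_K$ and with equivariant maps, is a derivation for tensor products, and is unchanged by finite extensions of $K$. We need the following facts from \cite{Sen80}.
\begin{itemize}\itemsep=0pt
\item[(S1)] The kernel of $\Theta$ is spanned by $G_K$-invariant vectors.
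\item[(S2)] There is a basis on which every $g$ with $\chi(g)$ close to $1$ acts as $\exp(\log\chi(g)\,\Theta)$.
\item[(S3)] For a $\Q_p$-representation $V$, the Lie algebra $\fg\subset\End V$ of the image of inertia is the smallest $\Q_p$-subspace with $\Theta\in\fg_C$.
\end{itemize}

Let $\M(T)$ be the rigid group over $C$ with points $T(-1)\otimes_{\Z_p}(1+\fm)$, written additively. Together with $t$, a basis of $T$ identifies it with a product of open unit discs around $1$. The logarithm $\log\colon\M(T)\to V_C(-1)$ is \'etale and surjective on $C$-points. Its kernel is the torsion subgroup $V/T$. For a $C$-subspace $U\subset V_C$, put
\[
 \M(T,U)=\log^{-1}(U(-1)).
\]

\begin{Definition}
The \emph{hull} of $U$ is the smallest $\Q_p$-subspace $V_1\subset V$ with $U\subset V_{1,C}$. We call $U$ \emph{generic} if its hull is $V$. A vector is generic if the line it spans is. The same words apply in $V_C(-1)$, by means of $t$.
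\end{Definition}

\begin{Theorem}[{Fargues \cite{Far}, Scholze--Weinstein \cite[Theorem~B]{SW}; see also \cite{KS}}]\label{thm-SW}
The group $\M(T,U)$ is the generic fibre of a $p$-divisible group over $o_C$. It is connected if and only if $U$ is generic. It is then an open unit polydisc of dimension $\dim U$, and its addition is a formal group law over $o_C$ of height $\operatorname{rank}T$.
\end{Theorem}

For generic $U$ we thus have $\cO^+(\M(T,U))=o_C\lb z_1,\dots,z_{\dim U}\rb$, and $\|\cdot\|$ is the Gauss norm. Translations and invariant derivations preserve $\cO^b$.

Suppose that $G_K$ acts continuously on $T$ and preserves $U$. It then acts on functions by $(gf)(x)=g(f(g^{-1}x))$. If $U=W\otimes_KC(1)$ with $W\subset V_C(-1)^{G_K}$, then $\M(T,U)$ descends to Fargues' group $\G(T,W)$ over $K$. For finite $K'/K$ we have
\[
 \cO^b(\G(T,W)_{K'})=\cO^b(\M(T,U))^{G_{K'}}=K'\otimes_K\cO^b(\G(T,W)).
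\]
The generic fibre of a $p$-divisible group over $o_K$ with Tate module $T$ is $\G(T,V_C(-1)^{G_K})$ \cite{Far,Tate}.

\begin{Remark}
A general analytic $p$-divisible group is the product of some $\G(T,W)$ with a vector group, along which bounded functions are constant. The geometric components of $\G(T,W)$ are torsion translates of the identity component. So the hypotheses of the main theorem lose nothing essential.
\end{Remark}

\begin{Proposition}\label{prop-generic}
Let $U$ be generic with basis $u_1,\dots,u_s$, and let $u\in U$. There are arbitrarily small $c_i\in\overline K$ such that $u+\sum c_iu_i$ is generic.
\end{Proposition}

\begin{proof}
The coordinates of $u,u_1,\dots,u_s$ in a basis of $V$ generate a finitely generated field $C_0$ over $K$. Since $C_0\overline K$ is infinite over $C_0$, there are small $c_i\in\overline K$ with $1,c_1,\dots,c_s$ linearly independent over $C_0$. A linear form $V\to\Q_p$ that kills $u+\sum c_iu_i$ kills every $u_i$, and so vanishes.
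\end{proof}

\begin{Proposition}\label{prop-BT}
Suppose that $V$ is de Rham with weights in $\{0,1\}$ and that $W=V_C(-1)^{G_K}$ spans a generic subspace. Then $T$ is the Tate module of a $p$-divisible formal group over the integers of a finite extension of $K$.
\end{Proposition}

\begin{proof}
By the $p$-adic monodromy theorem \cite{Ber02}, we may assume $V$ semistable. The slopes of $D=D_{\mathrm{st}}(V)$ lie in $[-1,0]$, and the monodromy operator lowers slopes by $1$. Let $D_0$ be the quotient of $D$ by its part of negative slope. Then $t_H(D_0)\leqslant0=t_N(D_0)$, and weak admissibility of $D$ forces equality. So $D_0$ corresponds to a quotient of $V$ with all weights $0$. This quotient kills $W$, hence is zero. Therefore the monodromy vanishes and $V$ is crystalline.

Crystalline representations with weights in $\{0,1\}$ come from $p$-divisible groups \cite[Corollary~2.2.6]{Kis}. An \'etale quotient would again kill $W$, so the group is connected.
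\end{proof}

\section{$F$-residues on the open unit disc}\label{s3}

\subsection{Definition and duality}

Let $F$ be a one-dimensional formal group law of finite height over $o_C$, with inverse $\iota$ and invariant differential $\theta_F=p_F(z)\,\dd z$, where $p_F(0)=1$. We write $x-_Fy=F(x,\iota y)$. Recall that $v(x-_Fy)=v(x-y)$ and that $[p](z)\in z\cdot(p,z)$.

\begin{Definition}
Let $a,b\in o_C\lb z\rb$, with $b$ nonzero modulo $\fm$. The \emph{$F$-residue} of $a/b$ is
\[
 \Res^F\frac ab\,\dd z=\sum_{x\in\fm}\Res_{z=x}\frac ab\,\theta_F.
\]
\end{Definition}

Modulo any power of $p$, the series $b$ is invertible as a Laurent series, and this is the $F$-residue of \cite[Section~3.7]{Upm}. As in \cite{Upm}, the essential property is translation invariance. Here it makes the local residues constant along a fibre of $[p^k]$. Residues against $\theta_F$ also occur in Quillen's Gysin formula \cite{Qui}, and part (b) below is a form of Tate's computation of the different \cite{Tate}.

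\begin{Proposition}\label{prop-res}\leavevmode
\begin{itemize}\itemsep=0pt
\item[$(a)$] The $F$-residue lies in $o_C$, and $(a_1,a_2)\mapsto\Res^F(a_1a_2/b)\,\dd z$ is a perfect pairing on $o_C\lb z\rb/(b)$.
\item[$(b)$] For $y\in\fm$ and $k\geqslant0$, the zeros of $b(z)=[p^k](z)-_Fy$ are simple, and $\theta_F/b$ has residue $p^{-k}$ at each of them. Thus
\begin{equation}\label{eq-trace}
 \Res^F\frac{a(z)}{[p^k](z)-_Fy}\,\dd z=p^{-k}\sum_{[p^k](x)=y}a(x).
\end{equation}
\end{itemize}
\end{Proposition}

\begin{proof}
(a) By Weierstrass preparation, $\theta_F/b=u\,\dd z/P$ with $u$ a unit and $P$ a distinguished polynomial. The sum of the residues of $a\,\dd z/P$ is the coefficient of $z^{\deg P-1}$ in the remainder of $a$ modulo $P$. This is integral. The resulting pairing has an antitriangular matrix on $1,z,\dots,z^{\deg P-1}$, with ones on the antidiagonal.

(b) Invariance gives $b^*\theta_F=p^k\theta_F$. At a zero $x$ of $b$, this reads $b'(x)=p^kp_F(x)$.
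\end{proof}

\begin{Proposition}\label{prop-dual}
A function $\phi\colon F[p^\infty]^s\to C$ is the restriction of an element of $o_C\lb z_1,\dots,z_s\rb$ if and only if, for all $k\geqslant1$ and $a_1,\dots,a_s\in o_C\lb z\rb$,
\[
 p^{-ks}\sum_{\eta\in F[p^k]^s}a_1(\eta_1)\cdots a_s(\eta_s)\,\phi(\eta)\in o_C.
\]
\end{Proposition}

\begin{proof}
Put $A_k=o_C\lb z\rb/([p^k])$. Then $A_k^{\otimes s}$ is a lattice in the space of functions on $F[p^k]^s$. By Proposition~\ref{prop-res}, it is self-dual for the pairing $p^{-ks}\sum_\eta$. So the condition says that $\phi$ defines an element of $\varprojlim A_k^{\otimes s}$. This limit is $o_C\lb z_1,\dots,z_s\rb$, because $[p^k](z)\in(p,z)^{k+1}$.
\end{proof}

\subsection{A maximum principle}

\begin{Proposition}\label{prop-max}
Let $0\neq y\in\fm$ and $j_0\geqslant0$, and put $\Sigma=\bigcup_{j\geqslant j_0}[p^j]^{-1}(y)$. Every bounded function $a$ on the open unit disc satisfies $\|a\|=\sup_\Sigma|a|$.
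\end{Proposition}

\begin{proof}
Put $b_j(z)=[p^j](z)-_Fy$ and $B_N=\prod_{j_0\leqslant j<j_0+N}b_j$. Multiplication by $p$ strictly increases the valuation of a nonzero point. So if $b_j(x)=0$, then $v(b_i(x))\leqslant v(y)$ for all $i\neq j$. By Proposition~\ref{prop-res}(b), the zeros $x$ of $B_N$ are therefore simple, and the residues $r_x$ of $\theta_F/B_N$ satisfy
\[
 v(r_x)\geqslant-j_0-N(1+v(y)).
\]

Fix $w\in\fm\setminus\Sigma$. For large $j$ we have $v(b_j(w))=v(y)$. Hence $v(B_N(w))-Nv(y)$ is bounded in $N$. Moreover $v(x-_Fw)$ is bounded above for $x\in\Sigma$, since $b_j(x)=0$ implies $b_j(w)=[p^j](w-_Fx)$.

Suppose that $\|a\|\leqslant1$ and that $v(a)\geqslant\epsilon>0$ on $\Sigma$. Take $n=\lceil N(1+v(y))/\epsilon\rceil$ in the identity
\[
 \Res^F\frac{a^n}{(z-_Fw)B_N}\,\dd z=\frac{a(w)^n}{B_N(w)}+\sum_{B_N(x)=0}\frac{r_x\,a(x)^n}{x-_Fw}.
\]
The left side is integral, and the last sum is bounded independently of $N$. So $n\,v(a(w))-Nv(y)$ is bounded below. Letting $N\to\infty$ gives $v(a(w))\geqslant\kappa\epsilon$, where $\kappa=v(y)/(1+v(y))$.

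Thus $\|a\|\leqslant(\sup_\Sigma|a|)^\kappa$ whenever $\|a\|\leqslant1$. For general $a\neq0$, apply this to $a/c$ and let $|c|$ decrease to $\|a\|$.
\end{proof}

\begin{Corollary}\label{cor-torsion}
If $U$ is generic, then $\|f\|=\sup_{V/T}|f|$ for all $f\in\cO^b(\M(T,U))$. In particular, $f$ is determined by its values on torsion points.
\end{Corollary}

\begin{proof}
We may assume $V\neq0$. By Proposition~\ref{prop-generic}, the points $x$ with $\log x$ generic are dense. Such a point lies on $\M(T,U_1)$ for a generic line $U_1\subset U$. This is a disc with a formal group law, by Theorem~\ref{thm-SW}. Apply Proposition~\ref{prop-max} with $y$ a nonzero torsion point.
\end{proof}

\subsection{Descent}

\begin{Proposition}\label{prop-descent}
Let $\alpha\colon T_1\to T_2$ be surjective, let $U_1$ be generic, and put $U_2=\alpha(U_1)$. Let $f$ be a bounded function on $\M(T_1,U_1)$ that is invariant under the torsion points in the kernel of $\alpha\colon\M(T_1,U_1)\to\M(T_2,U_2)$. Then $f$ is the pullback of a unique bounded function on $\M(T_2,U_2)$.
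\end{Proposition}

\begin{proof}
Put $U_0=U_1\cap\ker\alpha$, with hull $V_0$, and $A=\M(T_1\cap V_0,U_0)$. Comparing logarithms shows that the kernel of $\alpha$ is generated by $A$ and torsion points. Corollary~\ref{cor-torsion}, applied to $A$, shows that $f$ is constant on cosets of $A$. Since $\alpha$ is surjective on $C$-points, $f=\bar f\circ\alpha$ for a unique function $\bar f$ on $C$-points.

To see that $\bar f$ is analytic, choose a linear section $s\colon U_2\to U_1$ and a small closed polydisc $B\subset U_2(-1)$ around $0$. The affinoids $N_n=[p^n]^{-1}(\exp B)$ form an admissible covering of $\M(T_2,U_2)$. Both $N_n'=[p^n]^{-1}(\exp sB)$ and $N_n$ are finite \'etale Galois coverings of $B$, with groups $p^{-n}T_i/T_i$. Hence $N_n'\to N_n$ is a finite \'etale Galois covering, and $f|_{N_n'}$ descends to $N_n$.
\end{proof}

\section{$F$-residues and traces in $p$-adic Lie towers}\label{s4}

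\subsection{The formal group law of a tower}\label{s41}

Let $\Lambda$ be a finite free $\Z_p$-representation of $G_K$ that has $\Z_p(1)$ as a direct summand. Let $\Gamma\subset\mathrm{GL}(\Lambda)$ be the image of inertia and $\fg$ its Lie algebra. Put
\[
 \fg_0=\fg\cap\End\Lambda,\qquad h=\dim\fg,\qquad q=p^h,\qquad
 \Gamma_n=\{g\in\Gamma\mid g\equiv1\bmod p^n\}.
\]
For large $n$ we have $\Gamma_n=\exp(p^n\fg_0)$. Let $K_n/\breve K$ be the extension with group $\Gamma/\Gamma_n$. It is totally ramified and contains $\zeta_n$.

By (S3), $\Theta$ is a generic vector of $\fg_C$. By Theorem~\ref{thm-SW},
\[
 F=\M(\fg_0,C\Theta)
\]
is an open unit disc with a formal group law of height $h$. It does not change when $K$ is replaced by a finite extension. If $n-k$ is large and exceeds $k$, there is an isomorphism
\[
 \Gamma_{n-k}/\Gamma_n\longrightarrow F[p^k]=p^{-k}\fg_0/\fg_0,\qquad g\longmapsto\eta_g=p^{-n}\log g.
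\]
The next theorem says that Galois orbits behave like the fibres in \eqref{eq-trace}.

\begin{Theorem}\label{thm-trace}
There is a constant $c$ with the following property. For each $k\geqslant1$ and all $n$ sufficiently large in terms of $k$,
\[
 v\Bigl(\sum_{g\in\Gamma_{n-k}/\Gamma_n}a(\eta_g)\,g(x)\Bigr)\geqslant k-c
 \qquad\text{for all }a\in o_C\lb z\rb,\ x\in o_{K_n}.
\]
\end{Theorem}

We will construct a map from a disc around a uniformizer $\pi$ of $K_n$ to $F$ that sends $g\pi$ to $\eta_g$. The sum then becomes an ordinary residue on that disc.

In this section, $O(1)$ denotes a quantity bounded independently of the integers $k,l,m,n$. The congruence $x\equiv x'\bmod p^s$ means $v(x-x')\geqslant s$, entrywise for matrices.

\subsection{Ramification}

We use Ax's theorem \cite{Ax} in the following form. Let $L/\breve K$ be finite and $x\in C$. If $g(x)\equiv x\bmod p^s$ for all $g\in G_L$, then $x$ is congruent modulo $p^{s-2}$ to an element of $L$.

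\begin{Proposition}\label{prop-ram}
Let $\pi$ be a uniformizer of $K_n$.
\begin{itemize}\itemsep=0pt
\item[$(a)$] The different of $K_n/\breve K$ has valuation $n+O(1)$.
\item[$(b)$] There is a constant $0<\delta\leqslant1$ such that $v(g\pi-\pi)\geqslant\delta q^{-j}$ for $g\in\Gamma_{n-j}$, whenever $j\geqslant0$ and $n-j$ is large.
\item[$(c)$] The module $\Omega_n=\Omega_{o_{K_n}/o_{\breve K}}$ is generated by $\dd\pi$. The annihilators of $\dd\pi$ and of $\dd\log\zeta_n$ both have valuation $n+O(1)$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $e_K$ be the absolute ramification index of $K$. Sen's theorem \cite{Sen72} gives a constant $c_1$ such that the upper ramification groups satisfy
\[
 \Gamma^{e_Kn+c_1}\subset\Gamma_n\subset\Gamma^{e_Kn-c_1}.
\]

(a) The upper breaks of $K_n/\breve K$ are at most $e_Kn+c_1$, which gives the upper bound. The lower bound follows from $\zeta_n\in K_n$ and transitivity of the different.

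(b) Put $u=e_K(n-j)-c_1$, so that $g\in\Gamma^u$. For $w\geqslant u-1$ we have $\Gamma^w\subset\Gamma_{n-j-c_2}$, with a constant integer $c_2\geqslant0$. Herbrand's function for $K_n/\breve K$ therefore satisfies
\[
 \psi(u)=\int_0^u[\Gamma:\Gamma^w\Gamma_n]\,\dd w\geqslant[\Gamma:\Gamma_{n-j-c_2}]=[K_n:\breve K]\,q^{-j-c_2}.
\]
Hence $v(g\pi-\pi)\geqslant\psi(u)\,v(\pi)\geqslant q^{-j-c_2}/e_K$.

(c) The annihilator of $\dd\pi$ is the different. The form $\dd\log\zeta_n$ is killed by $p^n$. By \cite[Th\'eor\`eme~1]{Fon}, its annihilator has valuation at least $n-O(1)$, even in the differentials of the integral closure of $o_{\breve K}$.
\end{proof}

From now on $n=m+l$, where $m$ is large and $m>l\geqslant1$.

\begin{Proposition}\label{prop-twist}
If $u\in o_C$ satisfies $\chi(g)g(u)\equiv u\bmod p^{n-O(1)}$ for all $g\in G_{K_m}$, then $u\equiv0\bmod p^{l-O(1)}$.
\end{Proposition}

\begin{proof}
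Put $L=K_m(\zeta_n)$. On $G_L$ we have $\chi\equiv1\bmod p^n$, so by Ax's theorem we may assume $u\in L$. The degree $[L:K_m]$ divides $p^l$. By Proposition~\ref{prop-ram}(a), the different of $L/K_m$ has valuation at least $l-O(1)$. Hence the normalized trace $R=[L:K_m]^{-1}\Tr_{L/K_m}$ lowers valuations by at most $O(1)$.

Applying $R$ to the hypothesis gives $(\chi(g)-1)R(u)\equiv0\bmod p^{n-O(1)}$. Some $g\in G_{K_m}$ has $v(\chi(g)-1)=m+O(1)$, so $R(u)\equiv0\bmod p^{l-O(1)}$.

On the other hand, $g(u)\equiv u\bmod p^{m-O(1)}$ on $G_{K_m}$. By Ax's theorem, $u$ is congruent modulo $p^{m-O(1)}$ to an element of $K_m$. Therefore $u\equiv R(u)\bmod p^{m-O(1)}$.
\end{proof}

\subsection{Kummer generators}

Choose a basis of $\fg_0$. Its coordinate functions $\xi\mapsto\xi_i$, $1\leqslant i\leqslant h$, extend to linear forms on $\End\Lambda$, and then $C$-linearly. In particular we have the coordinates $\Theta_i\in C$ of $\Theta$. Define characters $\Gamma_m/\Gamma_n\to\Z/p^l$ by
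\[
 \psi_i(g)=p^{-m}(\log g)_i\quad(1\leqslant i\leqslant h),\qquad \psi_0(g)=p^{-m}\log\chi(g).
\]
By Kummer theory there are $w_0,\dots,w_h\in K_n^\times$ with
\begin{equation}\label{eq-kummer}
 g(w_i)=\zeta_l^{\psi_i(g)}w_i,\qquad 0\leqslant v(w_i)<v(\pi_m),
\end{equation}
where $\pi_m$ is a uniformizer of $K_m$. We take $w_0=\zeta_n$. In the chosen coordinates on $\M(\fg_0)$,
\begin{equation}\label{eq-eta}
 \eta_g=\bigl(g(w_i)/w_i\bigr)_{1\leqslant i\leqslant h}.
\end{equation}
Fix a uniformizer $\pi$ of $K_n$, and write $w_i=\Phi_i(\pi)$ with $\Phi_i\in o_{\breve K}[X]$. The logarithmic derivatives of the $w_i$ recover Sen's operator.

\begin{Proposition}\label{prop-kummer}
For $1\leqslant i\leqslant h$, there is $\vartheta_i\in K_m$ with $\vartheta_i\equiv\Theta_i\bmod p^{m-O(1)}$ and
\[
 \frac{\Phi_i'(\pi)}{w_i}\equiv\vartheta_i\,\frac{\Phi_0'(\pi)}{w_0}\pmod{p^{l-O(1)}}.
\]
\end{Proposition}

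\begin{proof}
Work with matrices in a basis of $\Lambda$. Let $\rho(g)$ be the matrix of $g\in G_{K_m}$. Since $\Theta$ commutes with the semilinear action, $g(\Theta)=\rho(g)^{-1}\Theta\rho(g)$. Ax's theorem now provides $\vartheta_i\in K_m$ with $\vartheta_i\equiv\Theta_i\bmod p^{m-O(1)}$.

By (S2), there is a fixed invertible matrix $S$ over $C$ with $\rho(g)\,g(S)=\exp(\log\chi(g)\Theta)\,S$. Thus
\[
 g(S)-S\equiv\bigl(\log\chi(g)\,\Theta-\log\rho(g)\bigr)S\pmod{p^{2m-O(1)}}.
\]
Ax's theorem gives a matrix $S_m$ over $K_m$ with $S_m\equiv S\bmod p^{m-O(1)}$. Put $Y=1-SS_m^{-1}$. Then $Y\equiv0\bmod p^{m-O(1)}$. Taking the $i$-th coordinate of $g(Y)-Y$, we obtain
\begin{equation}\label{eq-Y}
 \chi(g)g(Y_i)-Y_i\equiv g(Y_i)-Y_i\equiv p^m\bigl(\psi_i(g)-\vartheta_i\psi_0(g)\bigr)\pmod{p^{n-O(1)}}.
\end{equation}
Here we used $2m>n$.

Next consider $\omega_i=(p/w_i)\,\dd w_i\in\Omega_n$. By \eqref{eq-kummer} and $\zeta_l=\zeta_n^{p^m}$,
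\[
 g(\omega_i)-\omega_i=p^{m+1}\psi_i(g)\,\dd\log\zeta_n.
\]
By Proposition~\ref{prop-ram}(c), there is a constant integer $c_3\geqslant0$ such that $p^{c_3}\vartheta_i$ is integral and
\[
 \omega:=p^{c_3}\omega_i-p^{c_3}\vartheta_i\,\omega_0=u\,\dd\log\zeta_n\qquad\text{for some }u\in o_{K_n}.
\]
We have $g(\omega)=\chi(g)g(u)\,\dd\log\zeta_n$. Computing $g(\omega)-\omega$ in both ways gives
\[
 \chi(g)g(u)-u\equiv p^{m+c_3+1}\bigl(\psi_i(g)-\vartheta_i\psi_0(g)\bigr)\pmod{p^{n-O(1)}}.
\]
By \eqref{eq-Y}, Proposition~\ref{prop-twist} applies to $u-p^{c_3+1}Y_i$. Since $m>l$, it follows that $u\equiv0\bmod p^{l-O(1)}$. Finally,
\[
 \omega=p^{c_3+1}\bigl(\Phi_i'(\pi)/w_i-\vartheta_i\Phi_0'(\pi)/w_0\bigr)\dd\pi,
\]
and the annihilator of $\dd\pi$ has valuation $n+O(1)$. The claim follows.
\end{proof}

\subsection{Proof of the trace estimate}

For rational $r>0$, let $D_r$ be the closed disc $v(X)\geqslant r$. Put $X_g=g\pi-\pi$.

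\begin{Proposition}\label{prop-disc}
Fix $k\geqslant1$ and a rational $r$ with $0<2r\leqslant\delta q^{-k}$. For all large $n$, there is a morphism $\Psi\colon D_{2r}\to F$ with $\Psi(X_g)=\eta_g$ for all $g\in\Gamma_{n-k}/\Gamma_n$.
\end{Proposition}

\begin{proof}
These points $X_g$ lie in $D_{2r}$ by Proposition~\ref{prop-ram}(b). We first choose $l\geqslant k$ large in terms of $r$, as specified below. We then take $n$ so large that $v(\pi_m)\leqslant r/2$, where $m=n-l$. For $0\leqslant i\leqslant h$, put
\[
 \Psi_i(X)=\Phi_i(\pi+X)/w_i.
\]
On $D_r$ we have $v(\Psi_i-1)\geqslant r/2$, so $\log\Psi_i$ is analytic there. We claim that
\[
 \varepsilon_i=\Theta_i\log\Psi_0-\log\Psi_i\qquad(1\leqslant i\leqslant h)
\]
has valuation at least $2$ on $D_{2r}$.

Let $P$ be the minimal polynomial of $\pi$ over $K_m$, so that $P(\pi+X)=\prod_{g\in\Gamma_m/\Gamma_n}(X-X_g)$. By Proposition~\ref{prop-ram}(b), on $D_r$,
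\[
 v(P(\pi+X))\geqslant s(l):=\sum_{j=1}^l(q^j-q^{j-1})\min(r,\delta q^{-j}).
\]
The bound $s(l)$ is independent of $n$ and tends to infinity with $l$.

The polynomial $R_i=\Phi_i'\Phi_0-\vartheta_i\Phi_0'\Phi_i$ has coefficients in $K_m$ of valuation at least $-O(1)$. By Proposition~\ref{prop-kummer}, $R_i(\pi)\equiv0\bmod p^{l-O(1)}$. Since $o_{K_n}=o_{K_m}[X]/(P)$, the remainder of $R_i$ modulo $P$ has all its coefficients of valuation at least $l-O(1)$. Hence $v(R_i(\pi+X))\geqslant\min(l,s(l))-O(1)$ on $D_r$. Now
\[
 \varepsilon_i'=(\Theta_i-\vartheta_i)\frac{\Psi_0'}{\Psi_0}-\frac{R_i(\pi+X)}{w_0w_i\Psi_0\Psi_i},
\]
so $\varepsilon_i'$ satisfies a bound of the same form. We have $\varepsilon_i(0)=0$. Integrating a power series and passing from $D_r$ to $D_{2r}$ lowers valuations by an amount depending only on $r$. The claim therefore holds once $l$ is large enough in terms of $r$.

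We may now define $\Psi=(\Psi_i\exp\varepsilon_i)_{1\leqslant i\leqslant h}\colon D_{2r}\to\M(\fg_0)$. Its logarithm is $\Theta\log\Psi_0$, so it factors through $F$. Each $\Psi_i(X_g)=g(w_i)/w_i$ is a root of unity, whence $\varepsilon_i(X_g)=0$. By \eqref{eq-eta}, $\Psi(X_g)=\eta_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-trace}]
Take $r$ and $\Psi$ as in Proposition~\ref{prop-disc}. Then $A=a\circ\Psi$ is bounded by $1$ on $D_{2r}$. Let $Q$ be the minimal polynomial of $\pi$ over $K_{n-k}$, of degree $q^k$. By Proposition~\ref{prop-ram}(a), the integer $j=\lfloor v(Q'(\pi))\rfloor$ equals $k+O(1)$. Write $p^{-j}Q'(\pi)\,x=\Phi(\pi)$ with $\Phi\in o_{\breve K}[X]$. Then
\[
 \sum_ga(\eta_g)\,g(x)=p^j\sum_g\frac{A(X_g)\,\Phi(\pi+X_g)}{Q'(\pi+X_g)}.
\]
The last sum is the total residue of $A(X)\Phi(\pi+X)\,\dd X/Q(\pi+X)$ on $D_{2r}$. It equals the coefficient of $X^{q^k-1}$ in the remainder of $A(X)\Phi(\pi+X)$ modulo $Q(\pi+X)$. All roots of $Q(\pi+X)$ lie in $D_{2r}$, so this remainder is bounded by $1$ on $D_{2r}$. The coefficient thus has valuation at least $-2rq^k\geqslant-1$.
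\end{proof}

\section{Bounded functions and their formal group}\label{s5}

\subsection{Extension in the Sen directions}\label{s51}

Let $T\neq0$ be a representation of $G_K$, and let $\lambda\in V_C(-1)^{G_K}$ be generic. Then $\G=\G(T,K\lambda)$ is a twisted disc. For large $N$, the point $y_0=\exp(p^N\lambda)$ is a nonzero element of $\G(K)$. Extend it to a sequence
\[
 y=(y_j)_{j\geqslant0}\in\varprojlim\nolimits_p\G(C),\qquad py_{j+1}=y_j.
\]
This inverse limit contains $T$, and $g(y)-y\in T$ for $g\in G_K$. So $E_\lambda=V\oplus\Q_py$ is a representation that fits into an exact sequence
\[
 0\longrightarrow V\longrightarrow E_\lambda\longrightarrow\Q_p\longrightarrow0.
\]
Consequently
\[
 U_\lambda=C\lambda(1)+\Theta(E_{\lambda,C})
\]
is a Galois-stable generic subspace of $V_C$.

\begin{Proposition}\label{prop-ext}
Every $f\in\cO^b(\G)$ extends to a $G_K$-invariant bounded function on $\M(T,U_\lambda)$.
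\end{Proposition}

\begin{proof}
Apply Section~\ref{s41} to $\Lambda=(T\oplus\Z_py)\oplus\Z_p(1)$, obtaining $F$ and the tower $K_n$. Let $e$ run through a basis of $T$ together with $y$. Write $e_j\in\G(C)$ for the components of $e$, and note that $e_k\neq0$ for $k\geqslant1$. The map $\fg_0\to T$, $\xi\mapsto\xi e$, induces a homomorphism $\alpha_e\colon F\to\M(T,C\Theta e)$. For $g\in\Gamma_{n-k}$ and large $n$,
\begin{equation}\label{eq-alpha}
 \alpha_e(\eta_g)=g(e_n)-e_n.
\end{equation}
Torsion points of $\M(T)$ lie in $\G(C)$. So for $k\geqslant1$ and $a\in o_C\lb z\rb$, we can define an operator on $\cO^b(\G_C)$ by
\[
 (\mathcal R_{e,k,a}f)(x)=p^{-k}\sum_{\eta\in F[p^k]}a(\eta)\,f(x+\alpha_e\eta).
\]

\emph{Step 1: a uniform bound.} Let $f\in\cO^+(\G)$, and let $x$ satisfy $p^{n-k}x=e_k$. Then $x-e_n$ is killed by $p^{n-k}$, hence fixed by $\Gamma_{n-k}$. By \eqref{eq-alpha}, we have $g(x)=x+\alpha_e\eta_g$ for $g\in\Gamma_{n-k}$. In particular $x$ is fixed by $\Gamma_n$, so $f(x)\in o_{K_n}$, and
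\[
 (\mathcal R_{e,k,a}f)(x)=p^{-k}\sum_{g\in\Gamma_{n-k}/\Gamma_n}a(\eta_g)\,g(f(x)).
\]
By Theorem~\ref{thm-trace}, this has absolute value at most $p^c$ for all large $n$. Proposition~\ref{prop-max}, applied to the disc $\G_C$ and the point $e_k$, gives $\|\mathcal R_{e,k,a}f\|\leqslant p^c$.

\emph{Step 2: removing the constant.} Expand $f(x+\alpha_e\eta)$ in a coordinate on $\G_C$, and apply Proposition~\ref{prop-dual} to each coefficient. We obtain a function $\tilde f$ on $F\times\G_C$, bounded by $p^c$, with $\tilde f(\eta,x)=f(x+\alpha_e\eta)$ for torsion $\eta$. It is unique by Corollary~\ref{cor-torsion}. The same construction applied to $f^j$ therefore gives $\tilde f^j$, for every $j\geqslant1$. So $\|\tilde f\|\leqslant1$, and \eqref{eq-trace} yields $\|\mathcal R_{e,k,a}f\|\leqslant1$.

The same argument works over every finite extension $K'$ of $K$, with the same $F$ and $\alpha_e$. After scaling by elements of $\overline K$ and passing to limits, we get
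\[
 \|\mathcal R_{e,k,a}f\|\leqslant\|f\|\qquad\text{for all }f\in\mathcal B,
\]
where $\mathcal B$ is the norm closure of $\bigcup_{K'}\cO^b(\G_{K'})$ in $\cO^b(\G_C)$.

\emph{Step 3: all directions at once.} The space $\mathcal B$ is a $C$-vector space stable under translation by torsion points. Hence the operators $\mathcal R_{e,k,a}$ preserve $\mathcal B$, and all their composites have norm at most $1$ on it. Let $e^1,\dots,e^s$ be the chosen vectors, and consider
\[
 \alpha\colon F^s\times\G_C\longrightarrow\M(T,U_\lambda),\qquad(\eta_1,\dots,\eta_s,x)\longmapsto x+\textstyle\sum_i\alpha_{e^i}\eta_i.
\]
By Proposition~\ref{prop-dual}, again applied coefficientwise, there is a bounded function on $F^s\times\G_C$ that agrees with $f\circ\alpha$ on torsion points. By Corollary~\ref{cor-torsion}, it is invariant under the torsion points of $\ker\alpha$.

The map $\alpha$ is surjective on Tate modules and on Lie algebras. By Proposition~\ref{prop-descent}, our function descends to $\M(T,U_\lambda)$. The result agrees with $f$ on torsion points. By Corollary~\ref{cor-torsion}, it therefore extends $f$ and is $G_K$-invariant.
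\end{proof}

\subsection{Invariance and de Rham periods}

\begin{Proposition}\label{prop-inv}
Let $U\subset V_C$ be Galois-stable and generic, and let $V_1$ be the hull of $(\Theta-1)U$. Every $G_K$-invariant bounded function $f$ on $\M(T,U)$ is invariant under translation by the image of $V_1$ in $V/T$.
\end{Proposition}

\begin{proof}
At a torsion point, the differential of $f$ is a linear map $U(-1)\to C$ that is equivariant for an open subgroup of $G_K$. It therefore kills the image of the Sen operator of $U(-1)$, which is $U_1(-1)$ for $U_1=(\Theta-1)U$. The invariant derivatives of $f$ along $U_1(-1)$ are thus bounded functions vanishing on $V/T$. They are zero by Corollary~\ref{cor-torsion}. Hence $f$ is constant on the cosets of the polydisc $\M(T\cap V_1,U_1)$.
\end{proof}

\begin{Proposition}\label{prop-dR}
Suppose that $\Theta^2=\Theta$ on $V_C$. Suppose also that $V_C(-1)^{G_K}$ is spanned by generic vectors $\lambda$ such that $\Theta^2=\Theta$ on $E_{\lambda,C}$. Then $V$ is de Rham with weights in $\{0,1\}$.
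\end{Proposition}

\begin{proof}
By (S1), $V$ is Hodge--Tate with weights in $\{0,1\}$. By Tate's theorem \cite{Tate}, $H^1(G_K,V_C(j))=0$ for $j\geqslant1$. So every invariant vector of $V_C$ lifts to an invariant of $V\otimes B_{\mathrm{dR}}^+$. It remains to lift each $\lambda$ to an invariant of $V(-1)\otimes B_{\mathrm{dR}}^+$. By the same vanishing, it suffices to lift it modulo $t^2$.

Since $\Theta$ is idempotent on $E_{\lambda,C}$, (S1) gives $x\in V_C$ such that $y-x\in E_{\lambda,C}$ is invariant. Fontaine's map $\log[\,\cdot\,]\colon\varprojlim_p(1+\fm)\to B_{\mathrm{dR}}^+$ induces an equivariant linear map
\[
 \beta\colon E_\lambda\longrightarrow V(-1)\otimes B_{\mathrm{dR}}^+/t^2.
\]
On $V$, this is the inclusion into $V_C=V(-1)\otimes tB_{\mathrm{dR}}^+/t^2$. Moreover $\beta(y)$ reduces modulo $t$ to $\log y_0=p^N\lambda$. As $g(y)-y=g(x)-x$ in $V_C$, the element $\beta(y)-x$ is an invariant lift of $p^N\lambda$.
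\end{proof}

\subsection{Proof of the main theorem}\label{s53}

De Rham representations with weights in $\{0,1\}$ are closed under subrepresentations and direct sums. So $V$ has a largest quotient $V'$ of this kind.

\begin{Theorem}\label{thm-main}
Let $\G=\G(T,W)$ be geometrically connected, and let $\G'=\G(T',V'_C(-1)^{G_K})$. Then $\cO^b(\G')\to\cO^b(\G)$ is an isometric isomorphism. Over a finite extension of $K$, the group $\G'$ is the generic fibre of a $p$-divisible formal group.
\end{Theorem}

\begin{proof}
The image of $W$ spans a generic subspace of $V'_C(-1)$, so the last assertion is Proposition~\ref{prop-BT}. The map $V/T\to V'/T'$ is surjective, so pullback is isometric by Corollary~\ref{cor-torsion}. We prove that it is surjective.

Let $f\in\cO^b(\G)$. Let $V_0\subset V$ be the largest subspace whose image in $V/T$ leaves $f$ invariant under translation. It is Galois-stable. By Corollary~\ref{cor-torsion}, it depends only on the restriction of $f$ to $V/T$. By Proposition~\ref{prop-descent}, $f$ descends to the group attached to $V/V_0$ and the images of $T$ and $W$. The descended function is Galois-invariant, by uniqueness.

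It therefore suffices to prove the following claim.
\begin{quote}
\emph{If $V_0=0$, then $V$ is de Rham with weights in $\{0,1\}$, and $f$ extends to a bounded function on $\G(T,W^+)$, where $W^+=V_C(-1)^{G_K}$.}
\end{quote}
Indeed, in general $V/V_0$ is then a quotient of $V'$, and $f$ is pulled back through $\G'$.

We may assume $V\neq0$. By Proposition~\ref{prop-generic}, there is a generic $\lambda\in W\otimes_KK'$ for some finite $K'/K$. Restrict $f$ to the curve $\G(T,K'\lambda)$, and extend it to $\M(T,U_\lambda)$ by Proposition~\ref{prop-ext}. Since $V_0=0$, Proposition~\ref{prop-inv} gives
\[
 (\Theta-1)U_\lambda=0.
\]
As $U_\lambda$ contains $\Theta(E_{\lambda,C})$, we have $\Theta^2=\Theta$ on $E_{\lambda,C}$, and hence on $V_C$. By (S1),
\[
 U_\lambda=\Theta(V_C)=W^+\otimes_KC(1).
\]
So we have a bounded function on $\G(T,W^+)_C$ that agrees with $f$ on torsion points. By Corollary~\ref{cor-torsion}, it extends $f$ and is $G_K$-invariant.

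Now repeat the argument with this extension in place of $f$. We find that $\Theta^2=\Theta$ on $E_{\lambda,C}$ for every generic $\lambda\in W^+\otimes_K\overline K$. Such vectors are dense in $W^+\otimes_K\overline K$ by Proposition~\ref{prop-generic}, so finitely many of them form a basis. By Proposition~\ref{prop-dR}, $V$ is de Rham over a finite extension of $K$, hence over $K$. This proves the claim.
\end{proof}

\begin{Corollary}
Let $\G=\G(T,W)$ be geometrically connected.
\begin{itemize}\itemsep=0pt
\item[$(a)$] Bounded functions separate the points of $\G(C)$ if and only if $V$ is de Rham with weights in $\{0,1\}$. They are all constant if and only if $V'=0$.
\item[$(b)$] If $T$ is the Tate module of a $d$-dimensional $p$-divisible formal group $H$ over $o_K$, then restriction from $H$ is an isomorphism $o_K\lb z_1,\dots,z_d\rb\cong\cO^+(\G)$.
\end{itemize}
\end{Corollary}

\begin{proof}
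If $V'=V$, then $\G$ is a closed subvariety of $\G'$, which is a polydisc over a finite extension. In case (b), $\G'$ is the generic fibre of $H$. If $V'\neq V$, then $\G\to\G'$ kills nonzero torsion points. Finally, $\G'$ has positive dimension when $V'\neq0$. All assertions now follow from Theorem~\ref{thm-main}.
\end{proof}

If $V$ is irreducible, then every $W\neq0$ gives a geometrically connected group, because its hull is Galois-stable. This is the dichotomy stated in Section~\ref{s1}.

\subsection{Examples}

\begin{Example}[Character varieties]\label{ex-measures}
Let $\Delta$ be a finite free $\Z_p$-module and $T=\Hom(\Delta,\Z_p(1))$. Let $W\subset\Hom(\Delta,K)$ be a subspace whose elements have no common zero in $\Delta\setminus\{0\}$. Then $\G(T,W)$ is the variety of characters of $\Delta$ with logarithm in $W$, as in \cite{KS}. Here $V'=V$, and $\G'$ is the polydisc of all continuous characters. Hence
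\[
 \cO^+(\G(T,W))=o_K\lb\Delta\rb.
\]
For $\Delta=o_L$, $K=L$ and $W$ spanned by the inclusion, this is $\cO^+(\mathfrak X)=o_L\lb o_L\rb$.
\end{Example}

\begin{Example}[Twists of the Lubin--Tate disc]
Let $L\neq\Q_p$ be finite over $\Q_p$. Let $z$ be a coordinate on a Lubin--Tate group for $L$, with character $\chi_{\mathrm{LT}}$, and put $\tau=\chi\chi_{\mathrm{LT}}^{-1}$. For $j\in\Z$, let $G_L$ act on $o_C\lb z\rb$ by
\[
 g*\sum a_iz^i=\sum g(a_i)\,\bigl([\tau(g)^{-j}](z)\bigr)^i.
\]
The invariants are the functions bounded by $1$ on a group $\G(T,W)$ with $T=o_L(\chi_{\mathrm{LT}}\tau^j)$. Its Sen eigenvalues are $1,j,\dots,j$. For $j\neq1$, the representation $V$ is isotypic and has a simple Sen eigenvalue, so it is irreducible. Therefore
\[
 o_C\lb z\rb^{G_L,*}=
 \begin{cases}
 o_L\lb z\rb & \text{if }j=0,\\
 o_L\lb o_L\rb & \text{if }j=1,\\
 o_L & \text{otherwise.}
 \end{cases}
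\]
The case $j=1$ is the twisted action considered in \cite{AB}.
\end{Example}

\begin{Example}[A representation that is Hodge--Tate but not de Rham]
Let $K/\Q_p$ be finite, and let $0\to\Q_p\to V\to\Q_p(1)\to0$ be non-split. It is well known that $V$ is Hodge--Tate but not de Rham, so $V'=\Q_p(1)$. The line $W=V_C(-1)^{G_K}$ is generic, since the sequence does not split. Thus $\G(T,W)$ is a twisted disc, and an \'etale covering of the disc $\G'$ with group $\Q_p/\Z_p$. Over $C$, bounded functions separate the sheets of this covering. Over any finite extension of $K$, every bounded function is pulled back from $\G'$.
\end{Example}

\end{document}
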